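\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}[1]{\widetilde{O}\!\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cg}[2]{\mathsf{cong}_{#1}(#2)}

\begin{document}
\title{Electrical Flows, Alternating Minimization, and Simpler Approximation of Maximum Flow in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christiano, Kelner, M\k{a}dry, Spielman, and Teng that a $(1-\eps)$-approximately maximum $s$-$t$ flow in a capacitated, undirected graph with $m$ edges can be found in time $\Ot{m^{4/3}\eps^{-3}}$. Our algorithm repeatedly computes an electrical flow and multiplies the resistance of each overloaded edge by its congestion. These two steps are alternating minimizations of one explicit function, and the analysis amounts to observing that this function stays positive.

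The algorithm runs in time $\Ot{m^{4/3}\eps^{-2/3}+m\eps^{-1}}$, and it produces an approximately minimum cut along with the flow. One additional reweighting step lowers the time on an $n$-vertex graph to $\Ot{mn^{1/3}\eps^{-2/3}+m\eps^{-1}}$, without graph smoothing. This implies the remaining two bounds stated by Christiano et al., namely $\Ot{mn^{1/3}\eps^{-11/3}}$ for flows and, after sparsification, $\Ot{m+n^{4/3}\eps^{-8/3}}$ for cuts.
\end{abstract}

\section{Introduction}

In 2010, Christiano, Kelner, M\k{a}dry, Spielman, and Teng~\cite{CKMST} showed that $\Ot{m^{1/3}\eps^{-3}}$ electrical flows suffice to approximate the maximum $s$-$t$ flow in an undirected graph. Since an electrical flow can be approximated in nearly-linear time, this broke the long-standing $n^{3/2}$ barrier for sparse graphs. Their proof builds an oracle for the multiplicative weights method, regularizes the resistances, and deletes edges that carry too much current. It then uses the effective resistance as a second potential function to show that little capacity is deleted. Cuts require another algorithm, with its own analysis.

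In this paper, we obtain all of their running time bounds from one update rule, with none of these devices. The rule is easiest to picture when the capacities are $1$. Give every edge resistance $1$, and send $F$ units of current from $s$ to $t$. Whenever the voltage across an edge exceeds its resistance, the edge is overloaded, and we raise the resistance to equal that voltage. We then recompute the current and repeat. We scale each current down until it fits within the capacities, and we output a normalized sum of the scaled currents.

To see why this works, consider the following function of the resistances $w$ and the vertex potentials $\phi$:
\[
P(w,\phi)=\sum_{e=(a,b)}\left(w_e+\frac{(\phi_a-\phi_b)^2}{w_e}\right)-2F(\phi_s-\phi_t).
\]
Computing the current minimizes $P$ over $\phi$, and our update minimizes it over all ways of raising $w$. The function starts at $m$, and it stays above $\eps\sum_e w_e$ unless the potentials reveal a small cut. So no resistance grows beyond $m/\eps$, which means that no edge is overloaded by much in total. Moreover, a current of congestion $1+r$ can only appear after the potentials have moved by $r$, and such a move lowers $P$ by $\Omega(r^2)$. There are thus $O(m/r^2)$ currents of congestion above $1+r$, while $\Ot{(1+r)/\eps}$ of the others are enough to finish. Taking $r=(\eps m)^{1/3}$ gives the theorem. Errors in the linear solver change this argument only by constant factors.

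\subsection{Previous Work on Maximum Flows and Reweighted Least Squares}

Before~\cite{CKMST}, the best bounds came from the algorithm of Goldberg and Rao~\cite{GR}. Christiano et al.\ proved the bound $\Ot{m^{4/3}\eps^{-3}}$ as their main theorem, and they derived $\Ot{mn^{1/3}\eps^{-11/3}}$ from it using Karger's graph smoothing~\cite{Karger}. For cuts, their October 2010 version states the bound $\Ot{m+n^{4/3}\eps^{-8/3}}$. Running their cut algorithm on a sparsifier gives $\eps^{-16/3}$ in place of $\eps^{-8/3}$, and this is the exponent in their revised version. We prove the stronger, original statement. Chin, M\k{a}dry, Miller, and Peng~\cite{CMMP} extended the method to regression problems. Lee, Rao, and Srivastava~\cite{LRS} obtained time $\Ot{mn^{1/3}\eps^{-2/3}}$ for unit capacities by combining accelerated gradient descent with the Karger--Levine algorithm.

The closest work to ours, and the simplest earlier proof we know of an $m^{1/3}$ bound, is that of Ene and Vladu~\cite{EV}. They solve $\ell_\infty$ and $\ell_1$ regression with $\Ot{m^{1/3}\eps^{-2/3}+\eps^{-2}}$ exact least-squares computations. Their algorithm multiplies a weight by the squared congestion when the congestion passes a threshold, and it omits from its average the iterates whose congestion passes a second threshold. A lemma on the increase of electrical energy shows that the energy keeps pace with the total weight. We owe to them the idea of making undamped, increasing updates and tracking a single quantity; indeed, $\min_\phi P(w,\phi)$ is the total weight minus the energy. Our contribution is to choose the update so that it, too, minimizes $P$. The energy-increase lemma and both thresholds then become unnecessary. One estimate covers the congestion of every iterate, one loop yields both flows and cuts from inexact solves, and the term $\eps^{-2}$ drops to $\eps^{-1}$.

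Several other ingredients are borrowed. Functions like $P$ are the standard way to view iteratively reweighted least squares~\cite{Lawson} as alternating minimization~\cite{DDFG,Beck}, and Zhu and Gleich~\cite{ZG} apply that method to minimum cuts. The standard method also lets the weights decrease. Scaling each flow by its bottleneck is as in Garg and K\"onemann~\cite{GK}. The rounding of potentials to cuts, and of near-flows to flows along a tree, appear in~\cite{CKMST}. The extra step of Section~\ref{sec:improved} is a one-sided form of the Cohen--Peng iteration for $\ell_1$ Lewis weights~\cite{CP}, and we charge it to a log-determinant, as is done in~\cite{CMP,LS}. Lewis weights, computed once at the start, were previously used to replace the number of rows by the rank in overdetermined $\ell_\infty$ regression~\cite{JLS,ENV}.

Much faster algorithms are now known. Approximate undirected flows can be computed in nearly-linear time~\cite{She13,KLOS,Peng,She17}, and exact flows in almost-linear time~\cite{CKLPPS}; see~\cite{LRW,LW,KMPS} for recent simplifications. These lines of work rest on congestion approximators or dynamic graph data structures. Our aim is a short proof, and we claim no record for the running time.

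\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:simple} proves the main theorem, citing only the Laplacian solver. In Section~\ref{sec:improved}, we reduce the number of iterations from $m^{1/3}$ to $n^{1/3}$. In Section~\ref{sec:cut}, we deduce the bound for cuts.

\section{Flows, Cuts, and Laplacian Systems}\label{sec:prelim}

\subsection{Graph Theory Definitions}

Let $G=(V,E)$ be a connected, loopless, undirected graph with $n$ vertices, $m$ edges, real capacities $u_e>0$, and distinct terminals $s$ and $t$. We write edges as ordered pairs $e=(a,b)$ in order to give flows a sign. Let $\chi_{a,b}\in\R^V$ be $1$ at $a$, $-1$ at $b$, and $0$ elsewhere.

\begin{definition}[Flows]
A vector $f\in\R^E$ is an \emph{$s$-$t$ flow of value $F$} if $\sum_{e=(a,b)}f_e\chi_{a,b}=F\chi_{s,t}$. The \emph{congestion} of any $g\in\R^E$ on $e$ is $\cg{g}{e}=|g_e|/u_e$. A flow is \emph{feasible} if its congestion is at most $1$ on every edge.
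\end{definition}

\begin{definition}[Cuts]
An \emph{$s$-$t$ cut} is a set of vertices that contains $s$ and not $t$. Its \emph{capacity} is the sum of $u_e$ over the edges with exactly one end in the set.
\end{definition}

For \emph{potentials} $\phi\in\R^V$ and an edge $e=(a,b)$, we put
\[
y_e(\phi)=u_e(\phi_a-\phi_b).
\]
Throughout, $0<\eps<1/2$, and $\widetilde O$ hides powers of $\log(m/\eps)$. As in~\cite{CKMST}, time is measured in arithmetic operations. Our algorithms make polynomially many calls to randomized subroutines. We analyze them assuming that all calls succeed, which happens with high probability by a union bound.

\subsection{Rounding and Binary Search}

The three lemmas in this subsection are routine. For the last two, fix a spanning tree $T$ of maximum total capacity, which takes time $\Ot{m}$ to find. For $h\in T$, let $C_h$ be the set of edges of $G$ joining the two components of $T-h$. No edge of $C_h$ has larger capacity than $h$, so $C_h$ has total capacity at most $mu_h$.

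\begin{lemma}[Rounding to a Cut]\label{lem:cut}
Given $\phi$ with $\phi_s>\phi_t$, we can find in time $\Ot{m}$ an $s$-$t$ cut of capacity at most $\sum_e|y_e(\phi)|/(\phi_s-\phi_t)$.
\end{lemma}
\begin{proof}
This quantity bounds the expected capacity of $\{v:\phi_v>\theta\}$ for $\theta$ uniform in $[\phi_t,\phi_s)$. We find the best $\theta$ by sorting the vertices and sweeping through them.
\end{proof}

\begin{lemma}[Rounding to a Flow]\label{lem:flow}
Given $g\in\R^E$ and $F$, we can find in time $\Ot{m}$ an $s$-$t$ flow $g'$ of value $F$ with the following property. If some $s$-$t$ flow $f$ of value $F$ has $\cg{f-g}{e}\le\eta$ for all $e$, then $\cg{g'-g}{e}\le m\eta$ for all $e$.
\end{lemma}
\begin{proof}
Keep $g$ outside $T$, and solve for the values on $T$ from the leaves inward. For $h\in T$, the flows $f$ and $g'$ send the same net amount across $C_h$, and $g'$ agrees with $g$ on $C_h-h$. Hence $|g'_h-g_h|\le\sum_{e\in C_h}|f_e-g_e|\le\eta mu_h$.
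\end{proof}

We say that an algorithm \emph{tests} a number $F>0$ if it returns either a feasible $s$-$t$ flow of value $F/(1+2\eps)$ or an $s$-$t$ cut of capacity less than $F/(1-\eps)$.

\begin{lemma}[Binary Search]\label{lem:search}
With $O(\log(m/\eps))$ tests and $\Ot{m}$ further time, we can find a $(1-O(\eps))$-approximately maximum $s$-$t$ flow and a $(1+O(\eps))$-approximately minimum $s$-$t$ cut.
\end{lemma}
\begin{proof}
We maintain an interval $[\alpha,\beta]$, a feasible flow of value at least $\alpha/(1+2\eps)$, and a cut of capacity at most $\beta/(1-\eps)$. If $h$ is an edge of least capacity on the $s$-$t$ path in $T$, then that path and $C_h$ let us start with $[u_h,mu_h]$. Testing the midpoint halves the interval, so $\beta\le(1+\eps)\alpha$ after $\lceil\log_2(m/\eps)\rceil$ tests. The claim follows because no feasible flow has value above the capacity of any $s$-$t$ cut.
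\end{proof}

\subsection{Electrical Flows and the Laplacian Solver}

Given \emph{weights} $w_e>0$, we assign edge $e$ the resistance $r_e=w_e/u_e^2$. The Laplacian of this network and its energy seminorm are
\[
L_w=\sum_{e=(a,b)}\frac{\chi_{a,b}\chi_{a,b}^T}{r_e},
\qquad
\norm{\phi}_w^2=\phi^TL_w\phi=\sum_e\frac{y_e(\phi)^2}{w_e}.
\]
The \emph{current} induced by $\phi$ is the vector $g$ with $g_e=(\phi_a-\phi_b)/r_e$ for $e=(a,b)$. It is linear in $\phi$, and it satisfies
\begin{equation}\label{eq:cong}
\cg{g}{e}=|y_e(\phi)|/w_e .
\end{equation}
Its vector of net outflows is $L_w\phi$. Thus the potentials $\phi^*=FL_w^\dagger\chi_{s,t}$, where $\dagger$ denotes the pseudoinverse, induce an $s$-$t$ flow of value $F$. This is the \emph{electrical flow}.

\begin{theorem}[Laplacian Solver~\cite{ST,KMP,KS}]\label{thm:solver}
Given $w$, a vector $z\in\R^V$ whose entries sum to zero, and $\delta,p\in(0,1/2)$, one can compute in time $m\log^{O(1)}(m/(\delta p))$ a vector $x$ that, with probability at least $1-p$, satisfies $\|x-L_w^\dagger z\|_w\le\delta\|L_w^\dagger z\|_w$.
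\end{theorem}

Given any $\phi$, we can apply this to $z=F\chi_{s,t}-L_w\phi$ and add the result to $\phi$. This gives potentials $\phi'$ with $\norm{\phi'-\phi^*}_w\le\delta\norm{\phi-\phi^*}_w$.

\section{A Simple $\Ot{m^{4/3}\eps^{-2/3}+m\eps^{-1}}$-Time Flow Algorithm}\label{sec:simple}

By Lemma~\ref{lem:search}, it is enough to test a given value $F$. Section~\ref{sec:alg} describes the test and states the one lemma that we need about it. Section~\ref{sec:conv} derives the main theorem from this lemma, and Section~\ref{sec:pot} proves the lemma.

\subsection{The Algorithm}\label{sec:alg}

The algorithm appears in Figure~\ref{fig:alg}. The parameter $\Lambda$ says when to stop, and $K$ serves only to set the accuracy of the solver. By~\eqref{eq:cong}, line~4 multiplies the weight of each overloaded edge by its congestion and leaves the other weights alone.

\begin{figure}[ht]
\centering
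\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input:} A graph $G$ with capacities $u$, and a target value $F$.

\smallskip
Set $\Lambda\leftarrow\ln(m/\eps)$, $K\leftarrow 8m$, and $w_e\leftarrow1$ for all $e$.

Set $\delta\leftarrow\eps/(m\sqrt K)$, $\phi^0\leftarrow0$, and $S\leftarrow0$.

\textbf{For} $i=1,2,\dots$, \textbf{while} $S<\Lambda/\eps$:
\begin{enumerate}
\item Find $\phi^i$ with $\norm{\phi^i-\phi^*}_w\le\delta\norm{\phi^{i-1}-\phi^*}_w$, where $\phi^*=FL_w^\dagger\chi_{s,t}$.
\item If $F(\phi^i_s-\phi^i_t)>(1-\eps)\sum_e|y_e(\phi^i)|$, \textbf{return} the cut given by Lemma~\ref{lem:cut}.
\item Let $g^i$ be the current induced by $\phi^i$, and let $\rho_i=\max\{1,\max_e\cg{g^i}{e}\}$.\\ Set $S\leftarrow S+1/\rho_i$.
\item Set $w_e\leftarrow\max\{w_e,|y_e(\phi^i)|\}$ for all $e$.
\end{enumerate}
Round $\bar g=\frac1S\sum_i g^i/\rho_i$ by Lemma~\ref{lem:flow}, divide the result by $1+2\eps$, and \textbf{return} it.
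\end{minipage}}
\caption{A test for the value $F$.}\label{fig:alg}
\end{figure}

Call an iteration \emph{complete} if it does not return a cut; all sums over $i$ range over complete iterations. Let $f^i$ be the exact electrical flow of value $F$ for the weights used in line~1 of iteration~$i$.

\begin{lemma}\label{lem:main}
At the end of every complete iteration:
\begin{enumerate}[(a)]
\item every weight is at most $\exp(\Lambda)$ times its initial value;
\item $\sum_i(\rho_i-1)^2\le K$; and
\item $\cg{g^i-f^i}{e}\le\delta\sqrt K$ for every edge $e$ and every $i$ so far.
\end{enumerate}
\end{lemma}

\subsection{Analysis of the Algorithm}\label{sec:conv}

\begin{lemma}\label{lem:conv}
The algorithm tests $F$, and it stops after $O\bigl(\Lambda(K^{1/3}\eps^{-2/3}+\eps^{-1})\bigr)$ iterations.
\end{lemma}
\begin{proof}
Let $r=(\eps K)^{1/3}$. By (b), at most $K/r^2=K^{1/3}\eps^{-2/3}$ complete iterations have $\rho_i>1+r$. Each of the others adds at least $1/(1+r)$ to $S$, which never exceeds $\Lambda/\eps+1$. So there are at most $(1+r)(\Lambda/\eps+1)$ of those, and the bound on the number of iterations follows.

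A cut returned in line~2 has capacity less than $F/(1-\eps)$, by Lemma~\ref{lem:cut}. Suppose instead that the loop ends with $S\ge\Lambda/\eps$, and fix an edge $e$. In iteration $i$, line~4 multiplies $w_e$ by $\gamma_i=\max\{1,\cg{g^i}{e}\}\le\rho_i$, and
\[
\frac{\cg{g^i}{e}}{\rho_i}\;\le\;\frac1{\rho_i}+\frac{\gamma_i-1}{\gamma_i}\;\le\;\frac1{\rho_i}+\ln\gamma_i .
\]
Weights never decrease, so (a) gives $\sum_i\ln\gamma_i\le\Lambda$. Summing over $i$, we get $\cg{\bar g}{e}\le(S+\Lambda)/S\le1+\eps$.

The convex combination $\bar f=\frac1S\sum_if^i/\rho_i$ is an $s$-$t$ flow of value $F$, and $\cg{\bar f-\bar g}{e}\le\delta\sqrt K=\eps/m$ for every $e$ by (c). Lemma~\ref{lem:flow} therefore returns a flow of value $F$ and congestion at most $1+2\eps$.
\end{proof}

Each iteration takes time $\Ot{m}$ by Theorem~\ref{thm:solver}. Applying Lemma~\ref{lem:search}, with $\eps$ divided by a suitable constant, we obtain the main theorem.

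\begin{theorem}\label{thm:main}
For any $0<\eps<1/2$, a $(1-\eps)$-approximately maximum $s$-$t$ flow and a $(1+\eps)$-approximately minimum $s$-$t$ cut can be found, with high probability, in time
\[
\Ot{m^{4/3}\eps^{-2/3}+m\eps^{-1}}\;\le\;\Ot{m^{4/3}\eps^{-3}}.
\]
\end{theorem}

\subsection{The Proof of Lemma~\ref{lem:main}}\label{sec:pot}

We follow the value of
\[
P(w,\phi)=\sum_e\left(w_e+\frac{y_e(\phi)^2}{w_e}\right)-2F(\phi_s-\phi_t)
\]
at the current weights and the most recent potentials. Let $d_i=\norm{\phi^{i-1}-\phi^*}_w$, with $w$ and $\phi^*$ as in line~1 of iteration $i$.

\begin{lemma}\label{lem:P}
Line~1 lowers $P$ by at least $d_i^2/2$, and line~4 does not raise $P$. At the end of a complete iteration, $P\ge\eps\sum_ew_e$.
\end{lemma}
\begin{proof}
Since $F(\phi_s-\phi_t)=\phi^TL_w\phi^*$, completing the square gives $P(w,\phi)=P(w,\phi^*)+\norm{\phi-\phi^*}_w^2$. So line~1 lowers $P$ by at least $(1-\delta^2)d_i^2\ge d_i^2/2$. Line~4 does not raise $P$, because $x+y^2/x$ is decreasing in $x$ for $0<x\le|y|$. Finally, suppose that line~2 did not return, and write $y_e=y_e(\phi^i)$. Then
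\[
P\;\ge\;\sum_e\left(w_e+\frac{y_e^2}{w_e}-2(1-\eps)|y_e|\right)\;\ge\;\eps\sum_ew_e ,
\]
since $(1-\eps)(w_e+y_e^2/w_e)\ge2(1-\eps)|y_e|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Initially $P=m$. By Lemma~\ref{lem:P}, at the end of each complete iteration we have
\begin{equation}\label{eq:budget}
\eps\sum_ew_e+\frac12\sum_id_i^2\;\le\;m .
\end{equation}
In particular $w_e\le m/\eps$, which is (a).

Now let $w$ be the weights in line~1 of iteration $i$. As $w_e\ge1$,
\begin{equation}\label{eq:sens}
|y_e(\psi)|/w_e\le\norm{\psi}_w\qquad\text{for all }\psi\in\R^V\text{ and }e\in E .
\end{equation}
We also have $|y_e(\phi^{i-1})|\le w_e$, either by line~4 of the previous iteration or because $\phi^0=0$. Hence
\begin{equation}\label{eq:rho}
\cg{g^i}{e}\le1+\frac{|y_e(\phi^i-\phi^{i-1})|}{w_e}\le1+2d_i,
\qquad
\cg{g^i-f^i}{e}=\frac{|y_e(\phi^i-\phi^*)|}{w_e}\le\delta d_i ,
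\end{equation}
where we used $\norm{\phi^i-\phi^{i-1}}_w\le(1+\delta)d_i\le 2d_i$. Since $\sum_id_i^2\le2m$ by~\eqref{eq:budget}, these two inequalities give (b) and (c).
\end{proof}

\section{An $\Ot{mn^{1/3}\eps^{-2/3}+m\eps^{-1}}$ Algorithm for Flows and Cuts}\label{sec:improved}

The factor $m^{1/3}$ comes from the initial value of $P$. We paid one unit of weight per edge, and the only thing it bought was~\eqref{eq:sens}. In this section, we start with a total weight of $1$ and add weight only where~\eqref{eq:sens} is about to fail. This will cost $\Ot{n}$ in all.

\subsection{The Improved Algorithm}

For $e=(a,b)$, let $R_e=\chi_{a,b}^TL_w^\dagger\chi_{a,b}$ be the effective resistance between its ends. By the Cauchy--Schwarz inequality, $R_e$ is the maximum of $(\psi_a-\psi_b)^2/\norm{\psi}_w^2$ over nonconstant $\psi$. So the square of the best constant in~\eqref{eq:sens} for the edge $e$ is
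\begin{equation}\label{eq:sigma}
\sigma_e\;:=\;\max_\psi\frac{(y_e(\psi)/w_e)^2}{\norm{\psi}_w^2}\;=\;\frac{u_e^2R_e}{w_e^2}\;=\;\frac{R_e}{r_ew_e}.
\end{equation}
We can estimate these numbers by the method of Spielman and Srivastava. Appendix~\ref{sec:app} recalls their argument, in a form that has no dependence on the range of the resistances.

\begin{theorem}[Estimating Effective Resistances~\cite{SS}]\label{thm:SS}
Given $w$, one can compute in time $\Ot{m}$ numbers $\tilde\sigma_e$ that, with high probability, satisfy $\sigma_e\le\tilde\sigma_e\le2\sigma_e$ for all $e$.
\end{theorem}

The improved algorithm is that of Figure~\ref{fig:alg} with the two changes shown in Figure~\ref{fig:improved}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
Start with $\Lambda\leftarrow2\ln(3mn/\eps)$, $K\leftarrow96n\Lambda$, and $w_e\leftarrow1/m$ for all $e$.

\smallskip
Begin each iteration with the following line.
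\begin{enumerate}
\item[0.] Repeat $\lceil\log_2m\rceil$ times: compute the estimates $\tilde\sigma_e$, and double $w_e$ for all $e$ with $\tilde\sigma_e>2$.
\end{enumerate}
\end{minipage}}
\caption{The changes made in the improved algorithm.}\label{fig:improved}
\end{figure}

\subsection{Analysis of the Improved Algorithm}

We need to know that line~0 restores~\eqref{eq:sens} up to a constant, and that it adds little weight. The proof of the following lemma is given in Section~\ref{sec:double}.

\begin{lemma}\label{lem:double}
\begin{enumerate}[(1)]
\item After line~0, $\sigma_e\le4$ for every edge $e$.
\item At any time, the total weight added by all executions of line~0 so far is at most $2n\ln X$, where $X=m\max_ew_e$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:improved}
For any $0<\eps<1/2$, a $(1-\eps)$-approximately maximum $s$-$t$ flow and a $(1+\eps)$-approximately minimum $s$-$t$ cut can be found, with high probability, in time
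\[
\Ot{mn^{1/3}\eps^{-2/3}+m\eps^{-1}}\;\le\;\Ot{mn^{1/3}\eps^{-11/3}}.
\]
\end{theorem}
\begin{proof}
We check that Lemma~\ref{lem:main} holds with the new $\Lambda$ and $K$. Lemma~\ref{lem:P} is unaffected by the changes. Now $P$ starts at $1$, and line~0 raises it by at most the weight that it adds. By part~(2) of Lemma~\ref{lem:double}, inequality~\eqref{eq:budget} becomes
\[
\eps\sum_ew_e+\frac12\sum_id_i^2\;\le\;1+2n\ln X .
\]
The left side is at least $\eps X/m$, and the right side is at most $3n\sqrt X$ because $X\ge 1$. So $X\le(3mn/\eps)^2=\exp(\Lambda)$, which is (a). It follows that $\sum_id_i^2\le2+4n\Lambda\le6n\Lambda$.

By part~(1), inequality~\eqref{eq:sens} holds in line~1 with an extra factor of $2$ on the right. Line~0 only raises weights, so we still have $|y_e(\phi^{i-1})|\le w_e$. The bounds in~\eqref{eq:rho} thus become $1+4d_i$ and $2\delta d_i$, and these give (b) and (c).

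The proof of Lemma~\ref{lem:conv} applies word for word, now with $K=\Ot{n}$. Each iteration takes time $\Ot{m}$, and Lemma~\ref{lem:search} finishes the proof.
\end{proof}

\subsection{The Proof of Lemma~\ref{lem:double}}\label{sec:double}

In each round of line~0, the edges that are doubled have $\sigma_e>1$, and the others have $\sigma_e\le2$.

\begin{proof}[Proof of (1)]
A round lowers $\norm{\psi}_w^2$ by at most a factor of $2$, for every $\psi$. By~\eqref{eq:sigma}, a doubled edge therefore has $\sigma_e$ multiplied by at most $2/4$, and any other edge ends the round with $\sigma_e\le4$. Before the first round we have $\sigma_e\le1/w_e\le m$, since $\norm{\psi}_w^2\ge y_e(\psi)^2/w_e$. After $j$ rounds, then, $\max_e\sigma_e\le\max\{4,m/2^j\}$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $M$ be $L_w$ with the row and column of $t$ deleted. This matrix is positive definite, and $R_e=x_e^TM^{-1}x_e$, where $x_e$ is $\chi_{a,b}$ with coordinate $t$ deleted. A round that doubles the edges in a set $D$ replaces $M$ by $M'=M-\frac12\sum_{e\in D}x_ex_e^T/r_e$. Applying $\ln\lambda\le\lambda-1$ to the eigenvalues of $M^{-1}M'$, which are positive, we get
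\[
\ln\frac{\det M'}{\det M}\;\le\;\operatorname{tr}\bigl(M^{-1}(M'-M)\bigr)\;=\;-\frac12\sum_{e\in D}\frac{R_e}{r_e}\;=\;-\frac12\sum_{e\in D}w_e\sigma_e\;\le\;-\frac12\sum_{e\in D}w_e .
\]
So the weight added by the round is at most twice the drop in $\ln\det M$. Line~4 can only lower $M$ in the positive semidefinite order, so it does not raise $\det M$. Since no weight has grown by more than a factor of $X$, the current $M$ is at least $1/X$ times the initial one in that order. The total drop in $\ln\det M$ is thus at most $(n-1)\ln X$.
\end{proof}

\section{Finding an Approximately Minimum $s$-$t$ Cut in Time $\Ot{m+n^{4/3}\eps^{-8/3}}$}\label{sec:cut}

Our algorithm already returns a cut, so it remains only to run it on a smaller graph.

\begin{theorem}[Cut Sparsifiers~\cite{BK}]\label{thm:BK}
Given $G$ and $\eps$, one can construct in time $\Ot{m}$ a capacitated graph on $V$ with $\Ot{n\eps^{-2}}$ edges in which, with high probability, every cut has between $1-\eps$ and $1+\eps$ times its capacity in $G$.
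\end{theorem}

\begin{theorem}
For any $0<\eps<1/2$, a $(1+\eps)$-approximately minimum $s$-$t$ cut can be found, with high probability, in time $\Ot{m+n^{4/3}\eps^{-8/3}}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:BK} and merge parallel edges, leaving $m'$ edges with $m'\le n^2$ and $m'=\Ot{n\eps^{-2}}$. On this graph, Theorem~\ref{thm:improved} finds a cut that is $(1+O(\eps))$-approximately minimum in $G$. The two terms of its running time are
\[
m'n^{1/3}\eps^{-2/3}=\Ot{n^{4/3}\eps^{-8/3}}
\qquad\text{and}\qquad
m'\eps^{-1}\le(n^2)^{1/3}(m')^{2/3}\eps^{-1}=\Ot{n^{4/3}\eps^{-7/3}}.
\]
Dividing $\eps$ by a constant completes the proof.
\end{proof}

\appendix
\section{Estimating Effective Resistances}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
Write $\chi_e=\chi_{a,b}$ for $e=(a,b)$. Let $A$ be the $m\times n$ matrix with rows $\chi_e^T/\sqrt{r_e}$, so that $L_w=A^TA$ and $\|AL_w^\dagger\chi_e\|_2^2=R_e$. Let $Q$ be a $k\times m$ matrix of independent uniform entries $\pm1/\sqrt k$, with rows $q_1,\dots,q_k$. For $k=O(\log(m/p))$, such a matrix preserves the lengths of any $m$ given vectors to within a factor of $1\pm0.05$, with probability at least $1-p$~\cite{Ach}. Thus, setting $z_j=L_w^\dagger A^Tq_j$, the vector $(z_j^T\chi_e)_j=QAL_w^\dagger\chi_e$ has length $(1\pm0.05)\sqrt{R_e}$ for every $e$.

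Use Theorem~\ref{thm:solver}, with accuracy $0.05/\sqrt m$, to compute an approximation $\tilde z_j$ of each $z_j$. Since $AL_w^\dagger A^T$ is an orthogonal projection, $\sum_j\norm{z_j}_w^2\le\sum_j\norm{q_j}_2^2=m$. Hence
\[
\sum_j\bigl((\tilde z_j-z_j)^T\chi_e\bigr)^2\;\le\;R_e\sum_j\norm{\tilde z_j-z_j}_w^2\;\le\;(0.05)^2R_e .
\]
So $(\tilde z_j^T\chi_e)_j$ has length $(1\pm0.1)\sqrt{R_e}$. Its squared length, divided by $0.81$, lies between $R_e$ and $2R_e$. Multiplying this number by $u_e^2/w_e^2$ gives $\tilde\sigma_e$.
\end{proof}

\end{document}
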